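\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\noindent{\it Proof.--}\ }{\hfill$\square$\medskip}

\begin{document}
\title{Passive imaging with a single earthquake:\\
the Green's function emerges from the coda\\ at half the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After an earthquake, seismometers record a long and apparently structureless
signal, the coda. Experiments show that the time correlation of the codas at two
stations reproduces the Green's function between them. Colin de Verdi\`ere asked
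whether chaos of the rays can explain this, with no randomness in the source or in
the medium. We prove that it does on closed surfaces of pinched negative
curvature. For every position of the source and most pairs of stations, the high
frequency correlation contains the arrivals of the Green's function, with the right
travel time, phase and amplitude. The phenomenon starts abruptly at half the
Ehrenfest time, and we follow it up to $7/6$ of the Ehrenfest time.
\end{abstract}

\section*{Introduction}

Campillo and Paul \cite{CP} found the surface wave part of the Green's function of
the Earth in the correlations of earthquake codas. Lobkis and Weaver \cite{LW} had
seen the same effect with ultrasound in a reverberant body. The mathematical theory
which followed \cite{BGP,CdV,GP} deals with a different experiment, in which the
waves are driven by a random noise. The correlation is then an expectation, and
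the interference between different paths is removed by averaging over the sources.

No such average is available for one earthquake. In Section 6 of \cite{CdV}, Colin
de Verdi\`ere considers the wave emitted by a deterministic point source in a medium
with hyperbolic ray dynamics. By a theorem of Schubert \cite{Sch1}, the energy of
such a wave is equidistributed at times of the order of the Ehrenfest time. The
question left open in \cite{CdV} is whether the phases are uniform enough, too, for
the Green's function to appear in the correlation.

We give a positive answer in dimension 2, the dimension of surface waves. The result
is easiest to describe on a closed surface of curvature $-1$ and area $V$. Let $u$
be the wave emitted by a pulse of duration $h$ at an arbitrary point, and let
\[ C_{A,B}(\tau)=\int w(t)\,u(t+\tau,A)\,\overline{u(t,B)}\,dt~, \]
where $w$ is a window of mass 1 whose length tends to infinity, however slowly, as
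$h\to0$. Take $\tau$ within $O(h)$ of the length of a geodesic from $B$ to $A$.
Then, outside a set of pairs $(A,B)$ of vanishing measure:
\begin{itemize}
\item if the window ends before $\frac12|\log h|$, the correlation is negligible
compared with the Green's function;
\item if the window lies between $\frac12|\log h|$ and $(\frac76-\gamma)|\log h|$,
with $\gamma>0$, the correlation is asymptotic to $1/V$ times the Green's function.
\end{itemize}
Theorem \ref{main} treats variable curvature and windows which straddle the
transition. The stations are points, and there is no stacking over sources.

At a fixed distance, the Green's function is only a fraction $h^{1/2}$ of the
intensity of the coda, so that equidistribution of energy does not see it. It is
built by the rays which pass both stations inside a Fresnel zone of angle
$h^{1/2}$, and these rays start to arrive at half the Ehrenfest time. The main
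difficulty comes from the products of two \emph{different} rays. At time $t$ their
moduli add up to about $h^{1/2}e^{t}$ times the signal. Hence cancellation is needed
from the very moment the signal appears. After the Ehrenfest time $|\log h|$, many
rays arrive within each period and the pulses can no longer be told apart.

The role of the Fresnel zone was explained by Snieder \cite{Sn}. The physics
literature discards the cross terms, or estimates them with a statistical model
\cite{LRCD}; see also \cite{DF,CJP} for one-channel time reversal. Bardos and Fink
\cite{BF} and Bardos, Garnier and Papanicolaou \cite{BGP} used ergodicity rigorously,
for extended mirrors and for noise sources. Ingremeau and Rivera \cite{IR} and
Ingremeau and Vogel \cite{IV} describe propagated Lagrangian states at the scale of
the wavelength. They need a generic phase or a random perturbation, and times
$o(|\log h|)$. We know of no earlier proof of Green's function retrieval between
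distant stations from one deterministic source in a fixed chaotic medium.

\medskip
\centerline{\bf Contents}
\begin{itemize}
\item Section \ref{s:model} contains the model and the main result.
\item In Section \ref{s:rays}, the correlation is written as a sum over pairs of rays.
\item Section \ref{s:diag} extracts the Green's function from the diagonal terms.
\item Section \ref{s:near}, the core of the proof, gives the cancellation between
distinct rays which are almost aligned with the stations.
\item In Section \ref{s:flux}, conservation of energy takes care of the other pairs.
We also compute the noise level and recover the metric.
\item Three appendices deal with geometry, with the propagator at logarithmic times,
and with equidistribution in thin sectors.
\end{itemize}

Several questions remain open.
\begin{itemize}
\item We prove no convergence after $7/6$ of the Ehrenfest time. This constant
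comes from our counting, whereas the constant $1/2$ is sharp.
\item Without pinching, the transition may occur after that upper limit.
\item Away from the arrivals, we control the correlation in mean square at each
lag, and not uniformly in the lag.
\end{itemize}

\section{The model and the main result}\label{s:model}
{\small\it We define the coda correlation and the time scales which govern it, and
we state the theorem.}

\subsection{The correlation}
Let $M$ be a smooth closed connected surface of area $V$, whose curvature satisfies
$-k_+^2\le\mathcal K\le-k_-^2<0$. Let $(\lambda_j,\phi_j)$ be the eigenvalues and a
real orthonormal eigenbasis of $\sqrt{-\Delta}$. The spectrum of the pulse is a fixed
nonzero $\chi\in C_c^\infty(]0,\infty[)$. A source at $y\in M$ emits the wave
\[ u(t,x)=\sum_j\chi(h\lambda_j)e^{-it\lambda_j}\phi_j(x)\phi_j(y)~. \]
We fix $w_0\in C_c^\infty(]0,1[)$, nonnegative and of integral 1, and we use the
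window $w(t)=T^{-1}w_0((t-T_1)/T)$. The correlation is
\begin{equation}\label{modes}
C_{A,B}(\tau)=\sum_{j,k}\chi(h\lambda_j)\bar\chi(h\lambda_k)\phi_j(y)\phi_k(y)\,
\hat w(\lambda_j-\lambda_k)\,e^{-i\tau\lambda_j}\phi_j(A)\phi_k(B)~.
\end{equation}
We compare it with the Green's function filtered by the power spectrum of the pulse,
\[ G_{A,B}(\tau)=\sum_j|\chi(h\lambda_j)|^2e^{-i\tau\lambda_j}\phi_j(A)\phi_j(B)~. \]

Write $M=\Gamma\backslash X$, with $X$ the universal cover. We take $A\ne B$ in $X$
and put $\ell=d(A,B)$. Choosing such a pair amounts to choosing two stations on $M$
and \emph{any} geodesic between them.

\subsection{Time scales}
For a unit vector $v$, let $j(v,t)$ solve $j''+\mathcal Kj=0$ along the geodesic of
$v$, with $j(0)=0$ and $j'(0)=1$. We write $J(x,z)$ for its value at the end of the
segment from $x$ to $z$. This is the geometrical spreading; it is symmetric in $x,z$.

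\begin{defi} Let $L=|\log h|$.
\begin{itemize}
\item Fix $\Lambda$ such that $j(v,t)\le Ce^{\Lambda t}$ for all $v$ and $t\ge0$; for
instance $\Lambda=k_+$. The {\rm Ehrenfest time} is $L/\Lambda$.
\item The {\rm mean exponent} $\Lambda_0\in[k_-,\Lambda]$ is the limit of
$t^{-1}\log j(v,t)$ for almost every $v$. It exists by ergodicity of the geodesic flow.
\item Let $v$ be the unit vector at $B$ pointing away from $A$. The {\rm onset time}
$t_h(A,B)$ is defined by $j(v,t_h)=h^{-1/2}$. The weight of the window after the
onset is
\[ \kappa_h(A,B)=\int_{t_h(A,B)}^\infty w(t)\,dt~. \]
\end{itemize}
\end{defi}

\subsection{Main result}
For almost every $(A,B)$, no other point of $\Gamma B$ is at distance $\ell$ from
$A$. Hadamard's expansion (Appendix \ref{a:wkb}) then gives, locally uniformly in $s$,
\begin{equation}\label{green}
h^{3/2}G_{A,B}(\ell+hs)\to\frac{\mathcal G(s)}{J(A,B)^{1/2}}~,\qquad
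\mathcal G(s)=\frac{e^{-i\pi/4}}{(2\pi)^{3/2}}\int|\chi(\lambda)|^2\lambda^{1/2}
e^{-i\lambda s}d\lambda~.
\end{equation}

\begin{theo}\label{main}
Fix $\gamma>0$ and $S>0$. Let $y$, $T_1$ and $T$ depend on $h$ in any way such that
\[ T_1\ge2~,\qquad T\to\infty~,\qquad T_1+T\le\Big(\frac76-\gamma\Big)\frac L\Lambda~. \]
Then, as $h\to0$,
\[ \sup_{|s|\le S}\ h^{3/2}\Big|\,C_{A,B}(\ell+hs)-\frac{\kappa_h(A,B)}V\,
G_{A,B}(\ell+hs)\Big|\longrightarrow0 \]
in measure on every compact set of pairs $A\neq B$.
\end{theo}

For almost every pair, $t_h/L\to1/(2\Lambda_0)$. This gives the threshold.

\begin{coro}\label{threshold}
Under the same assumptions, $\kappa_h$ can be replaced
\begin{itemize}
\item by $0$ if $T_1+T\le(1-\gamma)L/(2\Lambda_0)$;
\item by $1$ if $T_1\ge(1+\gamma)L/(2\Lambda_0)$.
\end{itemize}
Windows of the second kind exist, for small $\gamma$, as soon as
$\Lambda<\frac73\Lambda_0$. This covers all $\frac14$-pinched surfaces.
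\end{coro}

\begin{rem}
In curvature $-1$ we have $t_h=L/2+O(1)$, and the factors $1\pm\gamma$ can be dropped.
\end{rem}

\begin{rem}
By (\ref{modes}), the mean of $C_{A,B}$ over $y$ is $G_{A,B}/V$ for every window.
The transition is therefore invisible in the mean. Before the onset, the mean is
carried by rare configurations.
\end{rem}

\section{A ray expansion of the correlation}\label{s:rays}
{\small\it We write the correlation as a double sum over the images of the source and
split this sum into three parts.}
\medskip

The letters $p,q$ denote points of the orbit $\Gamma y\subset X$. We put
$r_p=d(p,\cdot)$, $J_p=J(p,\cdot)$ and $k_p=\Delta r_p$. The angle between
$\nabla r_p(x)$ and $\nabla r_q(x)$ is $\alpha_{pq}(x)$.

Fix $A_0\ne B_0$, small balls $U,U'$ centred at these points, and
$\zeta\in C_c^\infty(\Omega)$ with $\Omega=U\times U'$. We study
\[ Z(A,B)=h^{3/2}\zeta(A,B)\,C_{A,B}(\ell+hs)~. \]
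Constants in $\lesssim$ and $\asymp$ do not depend on $h,y,T_1,T$ or $s\in[-S,S]$.
All sums over the orbit have $h^{-O(1)}$ terms, so terms of size $O(h^\infty)$ may be
ignored.

\begin{prop}\label{expansion}
Up to $O(h)$, the function $Z$ is a finite sum of expressions
\begin{equation}\label{sum}
h^{-1/2}\zeta\sum_{p,q}\frac{c_{pq}(A,B)}{\sqrt{J_p(A)J_q(B)}}\,
F\Big(\frac{\Phi_{pq}}h\Big)~,\qquad\Phi_{pq}=r_p(A)-r_q(B)-\ell~.
\end{equation}
Here $F(\sigma)=\int\tilde F(\lambda)e^{i\lambda\sigma}d\lambda$ with $\tilde F$ smooth
and supported in ${\rm supp}\,\chi$, and $c_{pq}=0$ unless $r_q(B)\in{\rm supp}\,w$.
In the principal expression,
\[ c_{pq}=w(r_q(B))~,\qquad F=F_0(\cdot-s)~,\qquad
F_0(\sigma)=\frac1{(2\pi)^2}\int|\chi(\lambda)|^2\lambda e^{i\lambda\sigma}d\lambda~. \]
In the others, $c_{pq}=O(hL/T)$ in $C^\infty(\Omega)$.
\end{prop}

\begin{demo}
Insert Lemma \ref{wkb} in both factors of the correlation, put $t=r_q(B)-h\sigma'$, and
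expand $w$ at $r_q(B)$ to a high order. The integrals
$\int\sigma'^{\,l}f_\nu(\sigma+\sigma')\bar f_{\nu'}(\sigma')d\sigma'$ have the stated
form by Parseval's formula. The one with $l=\nu=\nu'=0$ is $F_0(\sigma)$.
\end{demo}

We keep only the pairs for which $c_{pq}\not\equiv0$ and $|\Phi_{pq}|\le h^{1/2}$
somewhere in $\Omega$.

Travel from $B$ to $A$, and let $a(t)$ be the signed angle from the direction of
motion to $\nabla r_p$. Its values at $B$ and $A$ are denoted by $b_p$ and $a_p$. Since
$k_p$ is the curvature of the circles about $p$,
\begin{equation}\label{ode}
a'=-k_p\sin a~,\qquad e_p:=-\Phi_{pp}=\int_0^\ell(1-\cos a)\,dt~.
\end{equation}
Thus $|a_p|\le|b_p|$ and $e_p\asymp b_p^2$. In the frames tangent and normal to the
segment,
\begin{equation}\label{grad}
\nabla_A\Phi_{pq}=(\cos a_p-1,\ \sin a_p)~,\qquad
\nabla_B\Phi_{pq}=(1-\cos b_q,\ -\sin b_q)~.
\end{equation}
So $\vartheta_{pq}:=|\nabla\Phi_{pq}|\asymp|a_p|+|b_q|$ measures how far the two rays
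are from alignment with the stations.

Let $0\le\rho\le1$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty[$. Let
$\theta_1>0$ be small and independent of $h$. We write
\begin{equation}\label{split}
Z=Z^{\rm diag}+Z^{\rm near}+Z^{\rm far}+O(h)~.
\end{equation}
Here $Z^{\rm diag}$ collects the terms $p=q$. The terms $p\ne q$ enter $Z^{\rm near}$
with the factor $\rho(\vartheta_{pq}/\theta_1)$, and $Z^{\rm far}$ with the
complementary factor.

\section{The diagonal terms}\label{s:diag}
{\small\it The Fresnel zone is usually empty before the onset time, and it is
uniformly illuminated afterwards.}

\begin{prop}\label{diag}
We have $\|h\nabla Z^{\rm diag}\|_{L^1}\lesssim h^{1/2}$, and
\[ \sup_{|s|\le S}\big|Z^{\rm diag}-\zeta\,\kappa_hV^{-1}J(A,B)^{-1/2}\mathcal G(s)\big|
\to0\quad\text{in measure.} \]
\end{prop}

\begin{demo}
By (\ref{ode}), $F$ and $F'$ are $O((1+b_p^2/h)^{-2})$ at the point $\Phi_{pp}/h$. For
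fixed $B$, the angle $b_p$ is a polar coordinate of $A$. Moreover
$\sum_p\|c_{pp}\|_{C^1}/J_p\lesssim1$ by (\ref{shell}). Since
$|\nabla\Phi_{pp}|\lesssim|b_p|$, the gradient estimate follows.

The same bounds show that the non principal expressions are $O(hL)$ in $L^1$. They also
show that inserting a cut-off $\rho(|b_p|/Kh^{1/2})$ costs $O(1/K)$ in $L^1$. Both
statements hold with the supremum over $s$ inside the norm. We fix a large $K$ and
insert this cut-off.

Note that $(r_p(B),b_p)$ are the polar coordinates of $p$ about $B$, the angle being
measured from the vector $v$ which defines $t_h$. Write
$w=\sum_{i\in\mathbb Z}w_i$ with $w_i=w\,\omega(\cdot-i)$, where $\omega\ge0$ is smooth
and supported in $[-1,1]$. Let $R$ be large.

\emph{Indices $i\le t_h-R$.} By (\ref{distortion}), a point $p$ which contributes has
$J_p(B)\lesssim_Ke^{-k_-R}h^{-1/2}$. By (\ref{shell}), the number of orbit points with
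this property obeys the same bound. The vector $v$ must lie within $2Kh^{1/2}$ of the
direction of one of them. Hence these terms vanish outside a set of pairs of measure
$O_K(e^{-k_-R})$.

\emph{Indices $|i-t_h|<R$.} Here $J_p\asymp_{K,R}h^{-1/2}$ by (\ref{distortion}), and
there are $O_{K,R}(1)$ points by (\ref{packing}). They contribute $O_{K,R}(1/T)$.

\emph{Indices $i\ge t_h+R$.} Now $r_p\to\infty$ and $b_p\to0$. Along the segment from
$B$ to $A$, the function $k_p$ therefore converges uniformly to the curvature $k^u(t)$
of the unstable horocycles of this geodesic. Put $Y(t)=\exp\int_0^tk^u$ and
$I=\int_0^\ell Y^{-2}$. From (\ref{ode}) and Lemma \ref{derivatives},
\[ e_p=\tfrac12b_p^2\,(I+o(1))~,\qquad J_p(A)/J_p(B)=Y(\ell)+o(1)~. \]
As $Y$ solves the Jacobi equation, reduction of order gives $J(A,B)=Y(\ell)I$.

Apply Lemma \ref{equi} with $\delta=h^{1/2}$, noting that
$\delta j(v,i)\ge e^{k_-R}$. The functions $Tw_i(i+\cdot)$ form a relatively compact
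family. So the index $i$ contributes $\zeta$ times
\[ \frac{\int w_i}{V\,Y(\ell)^{1/2}}\int\rho(|x|/K)\,F_0(-Ix^2/2-s)\,dx+o(1/T)~, \]
uniformly as $h\to0$ and $R\to\infty$. There are $O(T)$ indices, and the sum of their
weights $\int w_i$ is $\kappa_h+O(R/T)$. Finally, Fresnel's integral gives
\[ \int F_0(-Ix^2/2-s)\,dx=I^{-1/2}\mathcal G(s)~. \]
Let $h\to0$, then $R\to\infty$, then $K\to\infty$.
\end{demo}

\section{Distinct rays almost aligned with the stations}\label{s:near}
{\small\it We use absolute values at the smallest angles and orthogonality at the
others. Orthogonality fails inside clusters of unresolved rays, and there we count
coincidences of lengths.}

\begin{prop}\label{near}
There is $c>0$ such that, for small $\theta_1$,
$\|Z^{\rm near}\|_{L^1}\lesssim\theta_1^{1/2}+h^c$, with a constant independent of
$\theta_1$.
\end{prop}

\subsection{Reduction to thin shells}
Let $\eta_0$ be as in Appendix \ref{a:geo}. Divide the points $q$ into $O(T)$ classes
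$\mathcal Q$, in each of which $r_q(B_0)$ lies in an interval much shorter than
$\eta_0$. Let $\mathcal P$ be the set of points $p$ paired with $\mathcal Q$. If $U$
and $U'$ are small, all the values of the $r_p$, $p\in\mathcal P$, on $U$ lie in the
middle third of an interval of length $\eta_0$ contained in $[1,\infty[$. The same holds
for $\mathcal Q$ on $U'$.

The amplitudes are $O(1/T)$. It is thus enough to prove the estimate for one class,
with amplitudes $c_{pq}$ bounded in $C^\infty$ and supported in ${\rm supp}\,\zeta$. By
Lemma \ref{derivatives}, we may replace $J_p(A)$ and $J_q(B)$ by the numbers
$J_p=J_p(A_0)$ and $J_q=J_q(B_0)$. They satisfy
\[ J_p,\ J_q\lesssim n:=h^{-7/6+\gamma}~. \]

Decompose
\[ \rho(\vartheta/\theta_1)=\rho(\vartheta/\theta_*)+
\sum_{\theta_*<\theta\le\theta_1}\beta(\vartheta/\theta)~,\qquad
\beta(x)=\rho(x)-\rho(2x)~, \]
where $\theta$ and $\theta_*\asymp h^{1/3}$ are of the form $2^{-i}\theta_1$. The
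corresponding pieces of the sum are $Z_*$ and
\[ Z_\theta=h^{-1/2}\sum_{p\ne q}(J_pJ_q)^{-1/2}\psi_{pq}~,\qquad
\psi_{pq}=c_{pq}\,\beta(\vartheta_{pq}/\theta)\,F(\Phi_{pq}/h)~. \]

\subsection{Counting pairs}
\begin{lemm}\label{pairs}
Let $\theta\le\theta_1$, and let $H\ge0$ be supported in $[-h^{1/2},h^{1/2}]$. Then
\begin{align}
\sum_{p\ne q}(J_pJ_q)^{-1/2}\int_{\Omega\cap\{\vartheta_{pq}\le2\theta\}}H(\Phi_{pq})
&\lesssim Ln\theta^2\int H~,\label{P1}\\
\sum_{p\ne q}(J_pJ_q)^{-1}\int_{\Omega\cap\{\vartheta_{pq}\le2\theta\}}H(\Phi_{pq})
&\lesssim\theta^2\log(1/\theta)\int H~.\label{P2}
\end{align}
Only pairs with $J_p^{-1}+J_q^{-1}\lesssim\theta$ contribute.
\end{lemm}

\begin{demo}
Fix $A$. We have $\Phi_{pq}=\sigma-e_q$ with $\sigma=r_p(A)-r_q(A)$. When $B$ moves on a
circle about $A$, the function $e_q$ is monotone on each of two half circles, and its
derivative has modulus $|\sin b_q|$. This is $\asymp e_q^{1/2}$ on the domain of
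integration. The integral over $B$ is therefore bounded by a constant times
\[ \tilde H(\sigma)=\int_0^{C\theta^2}H(\sigma-e)\,e^{-1/2}de~,\qquad\text{and}\qquad
\int\tilde H\lesssim\theta\int H~. \]
It vanishes unless $\alpha_{pq}(A)\le|a_p|+|b_q|\lesssim\theta$ and
$|\sigma|\le\eta_0/3$. Now apply Lemma \ref{unfold} to the integral over $A$. The last
assertion follows from Lemma \ref{angles}.
\end{demo}

In particular,
\begin{equation}\label{small}
\|Z_*\|_{L^1}\lesssim h^{-1/2}\,Ln\theta_*^2\,h\asymp Lh^{\gamma}~.
\end{equation}
When estimating $Z_\theta$, we may remove from $\mathcal P$ and $\mathcal Q$ the points
which do not satisfy $J^{-1}\lesssim\theta$. By (\ref{packing}) we then have, at each
$(A,B)$,
\begin{equation}\label{sector}
\sum_{|a_p|\lesssim\theta}J_p^{-1}\lesssim\theta~,\qquad
\sum_{|b_q|\lesssim\theta}J_q^{-1}\lesssim\theta~.
\end{equation}

\subsection{Orthogonality}
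Fix $\eps>0$ much smaller than $\gamma$, and put
\[ h'=h^{1-\eps}~,\qquad\delta=h'/\theta~. \]
Write $p\sim p'$ if $\alpha_{pp'}(A_0)\le\delta$, and $q\sim q'$ if
$\alpha_{qq'}(B_0)\le\delta$. By Lemma \ref{angles}, these angles change only by bounded
factors on $U$ and $U'$.

\begin{lemm}\label{orth}
We have $\langle\psi_{pq},\psi_{p'q'}\rangle=O(h^\infty)$ unless $p\sim p'$ and
$q\sim q'$.
\end{lemm}

\begin{demo}
Put $\bar\alpha=\alpha_{pp'}(A_0)+\alpha_{qq'}(B_0)\ge\delta$. We may assume that the
supports meet, so that $\bar\alpha\lesssim\theta$. The scalar product is a superposition
of integrals with phase $\Psi/h$, where
$\Psi=\lambda\Phi_{pq}-\lambda'\Phi_{p'q'}$ and
$\lambda,\lambda'\in{\rm supp}\,\chi$.

Let $W_1,W_2$ be the vector fields which move $A$, respectively $B$, at unit speed along
the geodesic $BA$. Let $W_3,W_4$ move them at speed $\theta$ in the normal direction.
Put
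\[ \mu=|\lambda-\lambda'|\theta^2+\theta\bar\alpha\ \ge\ h'~. \]

\emph{Lower bound.} Let $x=\sin a_p/\theta$ and $z=\sin b_q/\theta$. By (\ref{grad}),
\[ \theta^{-2}(W_3,\,-W_4,\,W_2-W_1)\,\lambda\Phi_{pq}=
(\lambda x,\ \lambda z,\ \lambda Q(x,z))~, \]
where $Q=\frac12(x^2+z^2)+O(\theta^2)$ in $C^1$. On the support, $x^2+z^2\asymp1$. For
$\theta=0$, this function of $(\lambda,x,z)$ has a Lipschitz inverse, because
$\lambda=((\lambda x)^2+(\lambda z)^2)/(2\lambda Q)$. The same is then true for small
$\theta$. Consequently
\[ \sum_i|W_i\Psi|\gtrsim\theta^2|\lambda-\lambda'|+
\theta\big(|a_p-a_{p'}|+|b_q-b_{q'}|\big)\gtrsim\mu~. \]

\emph{Upper bounds.} We have $W_1a_p=-k_p\sin a_p$ and $W_2a_p=0$, while $W_3,W_4$ carry
a factor $\theta$. By induction and Lemma \ref{derivatives}, all iterated
$W$-derivatives of $a_p$ are $O(\theta)$ on the support. The same holds for $b_q$,
$a_{p'}$ and $b_{q'}$. Hence $W_i\Phi_{pq}$ and its $W$-derivatives are $O(\theta^2)$.

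The difference $a_p-a_{p'}$ depends only on $A$. It is $O(\bar\alpha)$ on $U$ and bounded
in every $C^k$. Since $\bar\alpha\ge h$, interpolation shows that each of its derivatives
is $O(\bar\alpha h^{-\eps'})$ for every $\eps'>0$. The same holds for $b_q-b_{q'}$.
Writing the differences of sines and cosines in (\ref{grad}) as products, we see that
$W_i(\Phi_{pq}-\Phi_{p'q'})$ and its $W$-derivatives are
$O(\theta\bar\alpha h^{-\eps'})$. So all $W$-derivatives of $\Psi$ of positive order are
$O(\mu h^{-\eps'})$.

The amplitudes, including the cut-offs $\beta$, have bounded $W$-derivatives. So do the
divergences of the $W_i$. Integrating by parts $N$ times with
$-ih\sum_i(W_i\Psi)W_i/\sum_i(W_i\Psi)^2$ gives $O((h/\mu)^Nh^{-C_N\eps'})$. Since
$h/\mu\le h^\eps$ and $\eps'$ is arbitrary, the lemma follows.
\end{demo}

\subsection{Counting quadruples}
Let $E_{pq}$ be the part of ${\rm supp}\,\zeta$ where
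$\theta/2\le\vartheta_{pq}\le2\theta$ and $|\Phi_{pq}|\le h'$. Expand
$\|Z_\theta\|^2_{L^2}$ and use (\ref{P2}) for the terms $(p',q')=(p,q)$. Lemma
\ref{orth} gives
\begin{equation}\label{square}
\|Z_\theta\|_{L^2}^2\lesssim\theta^2\log(1/\theta)+\mathcal S~,\qquad
\mathcal S=\frac1h\sum\frac{|E_{pq}\cap E_{p'q'}|}{\sqrt{J_pJ_qJ_{p'}J_{q'}}}~.
\end{equation}
The sum is over $p\sim p'$ and $q\sim q'$, with $p\ne q$, $p'\ne q'$ and
$(p',q')\ne(p,q)$.

We shall use the following remark twice. Take a small constant $c_0$. In a ball of radius
$c_0\theta$ centred in $E_{pq}$, some partial derivative of $\Phi_{pq}$ has modulus
$\gtrsim\theta$. So $E_{pq}$ fills a fraction $O(h'/\theta^2)$ of this ball. By a covering
argument, every $E\subset E_{pq}$ satisfies
\begin{equation}\label{thick}
|E|\lesssim h'\theta^{-2}\,|E^+|~,
\end{equation}
where $E^+$ is the $c_0\theta$-neighbourhood of $E$. On $E^+$ we still have
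$|a_p|+|b_q|\lesssim\theta$. If $\alpha_{pp'}\lesssim\delta$, the delay
$\sigma_{pp'}=r_p-r_{p'}$ varies by only $O(\delta\theta)=O(h')$ in such a ball.

\medskip
\emph{First bound.} On $E_{pq}\cap E_{p'q'}$ we have
$|\sigma_{pp'}(A)-\sigma_{qq'}(B)|\le2h'$. Define a measure $\nu$ on $\R$ by
\[ \int H\,d\nu=\int_U\sum_{p\sim p'}(J_pJ_{p'})^{-1/2}H(\sigma_{pp'}(A))\,dA~, \]
and define $\nu'$ in the same way from $\mathcal Q$ and $U'$. The terms $p=p'$ form an
atom at 0, of bounded mass by (\ref{shell}). By Lemma \ref{unfold}, the rest of $\nu$ has
a density $O(Ln\delta)$ supported in $[-\eta_0,\eta_0]$.

By (\ref{thick}), $\mathcal S$ is at most $Ch'/(h\theta^2)$ times the mass which
$\nu\otimes\nu'$, without the product of the two atoms, gives to the strip
$|\sigma-\sigma'|\lesssim h'$. This mass is $\lesssim h'(Ln\delta+(Ln\delta)^2)$. Hence
\begin{equation}\label{first}
\mathcal S\lesssim h^{-5\eps}\big(nh^2\theta^{-3}+n^2h^3\theta^{-4}\big)~.
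\end{equation}

\emph{Second bound.} By symmetry and the inequality between the geometric and arithmetic
means,
\[ \mathcal S\le\frac1h\sum_{p\ne q}\frac1{J_pJ_q}\int_{E_{pq}}N_{pq}~, \]
where $N_{pq}(A,B)$ is the number of pairs $p'\sim p$, $q'\sim q$ with
$|\Phi_{p'q'}|\le h'$.

Cut $\R$ into intervals of length $h'$. Let $x_i$ and $z_i$ count the values
$r_{p'}(A)$, respectively $r_{q'}(B)+\ell$, in the $i$-th interval. Then
$N_{pq}\le\sum_{|i-l|\le1}x_iz_l\lesssim\sum x_i^2+\sum z_i^2$. With (\ref{packing}) this
gives
\[ N_{pq}\lesssim1+n\delta+D_p(A)+D_q(B)~. \]
Here $D_q(B)$ is the number of pairs $q'\ne q''$, both $\sim q$, with
$|\sigma_{q'q''}(B)|\le h'$, and $D_p(A)$ is defined likewise. By (\ref{P2}), the term
$1+n\delta$ contributes $\lesssim h^{-\eps}L\theta^2(1+n\delta)$.

For $D_q$, apply (\ref{thick}) to each set $E_{pq}\cap\{|\sigma_{q'q''}|\le h'\}$. Then sum
and integrate in the following order.
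\begin{itemize}
\item The sum of $J_p^{-1}$ over $|a_p|\lesssim\theta$ is $O(\theta)$, by (\ref{sector}).
\item The set of $A$ with $|b_q|\lesssim\theta$ has measure $O(\theta)$.
\item The sum of $J_q^{-1}$ over $q\sim q'$ is $O(\delta)$ by (\ref{packing}), since an arc
of length $O(\delta)$ contains these directions together with those of $q'$ and $q''$.
\item The integral over $B$ of the number of pairs $q'\ne q''$ with
$\alpha_{q'q''}\lesssim\delta$ and $|\sigma_{q'q''}|\lesssim h'$ is
$O(n\cdot Ln\delta h')$, by Lemma \ref{unfold}.
\end{itemize}
The contribution of $D_q$ is thus $\lesssim h^{-\eps}Ln^2\delta^2h'$. The term $D_p$ is
treated by exchanging $A$ and $B$. Hence
\begin{equation}\label{second}
\mathcal S\lesssim h^{-5\eps}\big(\theta^2+nh\theta+n^2h^3\theta^{-2}\big)~.
\end{equation}

\noindent{\it Proof of Proposition \ref{near}.--}
Use (\ref{first}) for $\theta\ge h^{1/6}$ and (\ref{second}) for
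$h^{1/3}\lesssim\theta\le h^{1/6}$. In both ranges,
\[ \mathcal S\lesssim h^{-5\eps}\big(h^{1/3}+nh^{7/6}+(nh^{7/6})^2\big)~. \]
Since $nh^{7/6}=h^\gamma$, this is a positive power of $h$. Sum the square roots of
(\ref{square}) over the $O(L)$ dyadic values of $\theta$, and add (\ref{small}).
\hfill$\square$

\section{Conservation of energy and end of the proof}\label{s:flux}
{\small\it The remaining pairs oscillate at the scale of the wavelength along the
wavefront. We bound them all at once by the flux of energy through the light cone.}

\subsection{The noise level}
\begin{prop}\label{floor}
For $1\le T\lesssim L$, small $h$, and all $y$, $T_1$, $\tau$,
\[ \|h^{3/2}C(\tau)\|_{L^2(M\times M)}\asymp T^{-1/2}~. \]
Moreover $(\pa_\tau^2-\Delta_A)C=0$, and $\pa_\tau C$, $\nabla_{A,B}C$,
$(\pa_\tau^2-\Delta_B)C$ are $O(h^{-5/2}T^{-1/2})$ in $L^2(M\times M)$.
\end{prop}

\begin{demo}
Put $m_j=|\chi(h\lambda_j)\phi_j(y)|^2$. By (\ref{modes}),
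\[ \|C(\tau)\|^2=\sum_{j,k}m_jm_k\,|\hat w_0(T(\lambda_j-\lambda_k))|^2~. \]
B\'erard's local Weyl law \cite{Be} states that
$\sum_{\lambda_j\le\lambda}\phi_j(y)^2=\lambda^2/4\pi+O(\lambda/\log\lambda)$, uniformly
in $y$. So the total mass of the $m_j$ is $\asymp h^{-2}$, and each interval of length
$1/T$ has mass $O(1/hT)$. This gives the upper bound. For the lower bound, cut the
spectrum into $O(T/h)$ intervals of length $c/T$ and use the Cauchy--Schwarz inequality.

A derivative costs a factor $1/h$. The operator $\pa_\tau^2-\Delta_B$ costs
$|\lambda_j^2-\lambda_k^2|\lesssim|\lambda_j-\lambda_k|/h$, and the factor
$|\lambda_j-\lambda_k|$ is absorbed by the decay of $\hat w_0$.
\end{demo}

\begin{rem}
The arrivals of Theorem \ref{main} thus stand above the background by a factor $\sqrt T$.
In dimension $d$, the same proof gives $\|C(\tau)\|^2\gtrsim h^{1-2d}/T$ for all $T\ge1$,
while an arrival of $G$ has height $h^{-(d+1)/2}$. The background is negligible only if
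$Th^{d-2}\to\infty$. For logarithmic times, this singles out surfaces.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
\begin{lemm}\label{flux}
Let $v(\tau,x)$ be smooth on $\R\times X$. Let $\varphi$ be smooth with
$|\nabla\varphi|\le1$ near a compact set $O\subset X$. Then
\begin{multline*}
\int_O\Big(|v|^2+|\nabla v+v_\tau\nabla\varphi|^2+(1-|\nabla\varphi|^2)|v_\tau|^2\Big)
(\varphi(x),x)\,dx\\
\lesssim\iint\big(|v|^2+|v_\tau|^2+|\nabla v|^2+|v_{\tau\tau}-\Delta v|^2\big)~,
\end{multline*}
the last integral being over a compact neighbourhood of the graph of $\varphi$.
\end{lemm}

\begin{demo}
The term $|v|^2$ is bounded by Sobolev's inequality in $\tau$. For the others, multiply
\[ \pa_\tau(|v_\tau|^2+|\nabla v|^2)-2\,{\rm div}\,{\rm Re}(\bar v_\tau\nabla v)
=2\,{\rm Re}\,\bar v_\tau(v_{\tau\tau}-\Delta v) \]
by a nonnegative cut-off and integrate over $\tau>\varphi(x)$. The density of the
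boundary term is
$|v_\tau|^2+|\nabla v|^2+2\,{\rm Re}\,\bar v_\tau\nabla v\cdot\nabla\varphi$, which is
the sum of the two remaining terms.
\end{demo}

Apply the lemma to $C$ with $\varphi=\ell+hs$, first in $A$ and then in $B$, and
integrate over the other station. The vector $\nabla v+v_\tau\nabla\varphi$ is the
gradient of $v(\varphi(x),x)$. So Proposition \ref{floor} gives
\begin{equation}\label{H1}
\|h\nabla Z\|_{L^2}\lesssim T^{-1/2}~.
\end{equation}

Identify $\Omega$ with an open set of $\R^4$, and let $\Pi$ be the Fourier multiplier
$\rho(h|\xi|/c_1\theta_1)$. It is uniformly bounded on $L^1$, and
$\|(1-\Pi)f\|_{L^1}\lesssim\theta_1^{-1}\|h\nabla f\|_{L^1}$. In $Z^{\rm far}$ we have
$|\nabla\Phi_{pq}|\ge\theta_1$. If $c_1$ is small, non stationary phase therefore gives
$\Pi Z^{\rm far}=O(h^\infty)$. By (\ref{split}), in $L^1(\Omega)$,
\[ Z-Z^{\rm diag}=(1-\Pi)Z-(1-\Pi)Z^{\rm diag}+\Pi Z^{\rm near}+o(1)~. \]
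Now (\ref{H1}) and Propositions \ref{diag} and \ref{near} give
\[ \|Z-Z^{\rm diag}\|_{L^1}\lesssim\theta_1^{-1}(T^{-1/2}+h^{1/2})+\theta_1^{1/2}+o(1)~. \]
As $\theta_1$ is arbitrary, the left hand side tends to 0, uniformly in $s$.

The same proof applies to $\pa_sZ$. Indeed, $F$ is replaced by $-F'$ in (\ref{sum}), and
a bounded factor $-ih\lambda_j$ appears in (\ref{modes}). By Sobolev's inequality in
$s$, the function $\sup_s|Z-Z^{\rm diag}|$ tends to 0 in $L^1$. Proposition \ref{diag}
and (\ref{green}) complete the proof. \hfill$\square$

\subsection{Application: recovering the metric}
\begin{coro}
Let $g,g'$ be negatively curved metrics on $M$. Let each have its own source, and its
own window of the second kind in Corollary \ref{threshold}. Assume that the two
correlations differ by $o(h^{-3/2})$, uniformly for $A,B$ in an open set $O$ and
$0<\tau<\tau_0$. Then $g=g'$ on $O$.
\end{coro}

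\begin{demo}
If not, after exchanging the metrics if necessary, some covector at a point of $O$
satisfies $|\xi|_g<|\xi|_{g'}=1$. Let $\ell'$ be the $g'$-distance. Then
$|\nabla_A\ell'|_g\le1-c$ on an open set of close pairs in $O$.

Apply Lemma \ref{flux} for $g$, with $\varphi=\ell'+hs$, to the primitive of $C$ obtained
by dividing each term of (\ref{modes}) by $-i\lambda_j$. This gives
$h^{3/2}C_{A,B}(\ell'+hs)=O(T^{-1/2})$ in $L^2_{\rm loc}$ of that set. For $g'$, Theorem
\ref{main} gives a nonzero limit whenever $\mathcal G(s)\ne0$. This is a contradiction.
\end{demo}

\appendix
\section{Appendix: geometry of the rays}\label{a:geo}
{\small\it We collect some standard distortion estimates, and then count pairs of rays
with a prescribed delay.}

\subsection{Distortion}
\begin{lemm}\label{derivatives}
On $\{r_p\ge1\}$ we have $k_-\le k_p\le C$. All covariant derivatives of positive order
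of $r_p$ and of $\log J_p$ are bounded there, uniformly in $p$.
\end{lemm}

\begin{demo}
Drop the index $p$, and put $N=\pa_r$ and $E=J^{-1}\pa_\theta$ in polar coordinates. Then
\[ N\log J=k~,\qquad Nk=-k^2-\mathcal K~,\qquad[N,E]=-kE~, \]
and the connection coefficients of this frame are $0$ and $\pm k$. The bounds on $k$
follow by Riccati comparison. If $Nf=f_1$ and $m\ge1$, then
\begin{equation}\label{commute}
(N+mk)E^mf=E^mf_1+\sum_{1\le i<m}c_{im}(E^{m-i}k)\,E^if~.
\end{equation}
For $f=k$, this shows by induction that $(N+(m+2)k)E^mk$ is bounded. Since $k\ge k_-$,
and since the values at $r=1$ are bounded by compactness of $M$, the function $E^mk$ is
bounded. Then use (\ref{commute}) with $f=\log J$. Derivatives along $N$ are read from
the equations.
\end{demo}

Put $\bar J=1+J$. By the lemma, $\log\bar J$ is Lipschitz on $X\times X$. If $m$ is at
bounded distance from the segment $[x,z]$, then
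\begin{equation}\label{mult}
\bar J(x,z)\asymp\bar J(x,m)\,\bar J(m,z)~.
\end{equation}
To see this, we may assume that $m$ lies on the segment, at distance at least 1 from its
ends. One unit after $m$, the Jacobi solutions $J(x,\cdot)/J(x,m)$ and $J(m,\cdot)$ have
comparable positive Cauchy data. Since $\mathcal K<0$, they remain comparable.

Let $v_\theta$ be the vector $v$ rotated by $\theta$. For $t\ge1$, the derivative
$\pa_\theta(1/j(v_\theta,t))=-E\log J$ is bounded. It follows that
\begin{equation}\label{distortion}
j(v_\theta,t)\asymp_Kj(v,t)\qquad\text{if }\ t\ge1~,\quad|\theta|\,j(v,t)\le K~.
\end{equation}
This is immediate for small $K$. The general case reduces to it by decreasing $t$ by a
bounded amount.

Finally, the area element is $j\,dr\,d\theta$ and $j'\ge k_-j$. Comparing sums with
integrals over disjoint balls about the points of the orbit, we get, for all $x$, $R$
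and $N\ge1$,
\begin{equation}\label{shell}
\sum_{R\le r_p(x)\le R+1}\bar J(x,p)^{-1}\lesssim1~,\qquad
\#\{p:J_p(x)\le N\}\lesssim N~.
\end{equation}

\subsection{Angles}
Fix $\eta_0\le1/10$ such that distinct points of any orbit are at distance at least
$3\eta_0$.

\begin{lemm}\label{angles}
Let $p\ne q$. At a point $x$ where $r_p,r_q\ge1$ and $|r_p-r_q|\le\eta_0$,
\[ \alpha_{pq}^2\asymp\frac{J(p,q)}{J_pJ_q}~,\qquad
\frac1{J_p}+\frac1{J_q}\lesssim\alpha_{pq}\lesssim e^{-k_-(r_p-d(p,q)/2)}~. \]
\end{lemm}

\begin{demo}
The number $t=\frac12(r_p+r_q-d(p,q))+\eta_0$ is at most $\min(r_p,r_q)$. Let $m,m'$ be
the points at distance $t$ from $x$ on $[x,p]$ and $[x,q]$. The triangle inequality gives
$d(m,m')\ge2\eta_0$. Since triangles in $X$ are uniformly thin, $d(m,m')$ is bounded, and
$m$ is at bounded distance from the three sides.

We claim that $\alpha_{pq}\asymp1/\bar J(x,m)$. This is clear for bounded $t$. For large
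$t$, integrating $|\nabla\theta|=1/J(x,\cdot)$ along $[m,m']$ gives the upper bound. By
(\ref{distortion}), the circular arc from $m$ to $m'$ then has length
$\lesssim\alpha_{pq}J(x,m)$, which gives the lower bound. The lemma follows from
(\ref{mult}) applied to the three sides.
\end{demo}

Consider the points $p$ for which $r_p(x)$ lies in a given interval of length $\eta_0$ in
$[1,\infty[$, and whose directions from $x$ lie in a given arc of length $\delta$. Assume
$J_p\lesssim n$. Applying the lower bound of the lemma to consecutive directions gives
\begin{equation}\label{packing}
\#\{p\}\lesssim1+n\delta~,\qquad\text{and}\qquad
\sum J_p^{-1}\lesssim\delta\quad\text{if }\#\{p\}\ge2~.
\end{equation}

\subsection{Pairs of rays with a given delay}
We organise pairs by their relative position in the orbit, as is done for the pair
correlation of lattice angles \cite{KK}.

\begin{lemm}\label{unfold}
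Let $U\subset X$ be bounded and $0<\delta\le1$. Let $I\subset[1,O(L)]$ be an interval of
length $\eta_0$, with $e^{\Lambda\sup I}\lesssim n$. Let $\sum^*$ denote the sum over
$p\ne q$ with $r_p(x),r_q(x)\in I$ and $\alpha_{pq}(x)\le\delta$. For every $H\ge0$,
\begin{align*}
\int_U\sum\nolimits^*(J_pJ_q)^{-1/2}H(r_p-r_q)\,dx&\lesssim Ln\delta\int H~,\\
\int_U\sum\nolimits^*(J_pJ_q)^{-1}H(r_p-r_q)\,dx&\lesssim\delta\log(2/\delta)\int H~.
\end{align*}
\end{lemm}

\begin{demo}
The integrands are $\Gamma$-invariant. We may therefore replace $U$ by a fundamental
domain and unfold: $p$ is fixed, $q$ runs over the rest of the orbit, and $x$ runs over
$X$. The function $r_q$ is strictly monotone on each half of a circle about $p$. So the
map $x\mapsto(r_p,r_q)$ is at most two to one. Its Jacobian is $\sin\alpha_{pq}$.

In these coordinates, Lemma \ref{angles} bounds the first weight by
\[ (J_pJ_q)^{-1/2}\alpha_{pq}^{-1}\asymp
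\frac{\alpha_{pq}(J_pJ_q)^{1/2}}{J(p,q)}\lesssim\frac{n\delta}{J(p,q)}~. \]
With $R=\sup I$, it bounds the second by
\[ (J_pJ_q)^{-1}\alpha_{pq}^{-1}\asymp\frac{\alpha_{pq}}{J(p,q)}\lesssim
\frac{\min(\delta,e^{-k_-(R-d(p,q)/2)})}{J(p,q)}~. \]
Integrate over $I\times I$, and sum over $d(p,q)\le2R$ by unit shells, using
(\ref{shell}).
\end{demo}

\section{Appendix: the propagator at logarithmic times}\label{a:wkb}
{\small\it Expansions of this type are known \cite{Be,AN,Sch2}. We derive the form which
is used above.}

\begin{lemm}\label{wkb}
Fix $K$. There is $C$ such that, for every $N$ and for $2\le t\le KL$,
\[ u(t,x)=h^{-3/2}\sum_{|r_p(x)-t|\le1}J_p(x)^{-1/2}\sum_{\nu<N}h^\nu u_\nu(p,x)\,
f_\nu\Big(\frac{r_p(x)-t}h\Big)+O(h^{N-C})~. \]
Here
$f_\nu(\sigma)=(2\pi)^{-3/2}e^{-i\pi/4}\int\chi(\lambda)\lambda^{1/2-\nu}
e^{i\lambda\sigma}d\lambda$ and $u_0=1$. Each $u_\nu$ is $O(r_p^\nu)$, together with all
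its derivatives in $x$.
\end{lemm}

\begin{demo}
For $t$ in a compact subset of $]0,\infty[$, this is Hadamard's expansion on $X$, which
has no conjugate points, summed over $\Gamma$ \cite{Be}. The coefficients satisfy
\[ \pa_ru_{\nu+1}=\tfrac i2\,J_p^{1/2}\Delta(J_p^{-1/2}u_\nu)~. \]
These equations extend them to all $r\ge1$. The bounds follow by induction from
(\ref{commute}) and Lemma \ref{derivatives}.

Replace the condition $|r_p-t|\le1$ by a smooth cut-off. The sum has $e^{O(t)}=h^{-O(1)}$
terms. It therefore solves the wave equation on $M$ up to $O(h^{N-C})$ in $H^2(M)$, with
$C$ independent of $N$. At $t=2$ it has the Cauchy data of $u$ to the same accuracy. The
energy estimate on $M$ and Sobolev's embedding give the result.
\end{demo}

\section{Appendix: equidistribution in thin sectors}\label{a:equi}
{\small\it This is Margulis' thickening argument \cite{Ma}, started at the time when the
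sector has unit width. We use that the geodesic flow is mixing \cite{An}, and that its
stable foliation is $C^1$ in dimension 2 \cite{HP}.}

\begin{lemm}\label{equi}
Let $v$ be a unit vector at $B$. Let $(r_p,\theta_p)$ be the polar coordinates of $p$
about $B$, with angles measured from $v$. If $\delta\to0$ and $\delta j(v,t)\to\infty$,
then
\[ \frac1\delta\sum_{p\in\Gamma y}\frac{f(r_p-t,\ \theta_p/\delta)}{J_p(B)}\longrightarrow
\frac1V\int_{\R^2}f~. \]
The convergence is uniform in $v$ and $y$. It is also uniform for $f$ in a compact family
of continuous functions with a common compact support.
\end{lemm}

\begin{demo}
Define $t_0$ by $\delta j(v,t_0)=1$. Then $t_0\to\infty$ and $t-t_0\to\infty$. By
(\ref{distortion}), the points which contribute have $J_p\gtrsim1/\delta$. Comparing with
the $dr\,d\theta$-measure of disjoint balls about them, we see that the sum is
$O(\sup|f|)$. So we may take $f$ smooth and nonnegative.

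When $p$ moves at unit speed, $r_p$, $\log J_p$ and $\theta_p/\delta$ vary at bounded
speed. The sum is therefore uniformly Lipschitz in $y$. It is also the density of the
projection to $M$ of the measure $\delta^{-1}f(r-t,\theta/\delta)\,dr\,d\theta$. It
remains to prove that these projections converge weakly, along any sequence of data.

Let $\varphi_t$ be the geodesic flow on the unit tangent bundle $SM$, and put
$\iota(\sigma,x)=\varphi_{t_0+\sigma}(v_{\delta x})$. Our measure is the projection of
$(\varphi_{t-t_0}\circ\iota)_*(f\,d\sigma\,dx)$. By (\ref{distortion}) and Lemma
\ref{derivatives}, the maps $\iota$ are uniform immersions, bounded in $C^2$ near
${\rm supp}\,f$. They are uniformly transverse to the stable direction, since circles have
curvature at least $k_-$. Along a subsequence they converge in $C^1$.

Average $\iota_*(f\,d\sigma\,dx)$ along stable horocycle arcs of length 1, with a smooth
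weight. The resulting measures on $SM$ have densities which converge in $L^1$. By mixing,
their images under $\varphi_{t-t_0}$ converge weakly to $\int f$ times the normalised
Liouville measure. The stable arcs are contracted uniformly, so the averaging does not
change the limit.
\end{demo}

\end{document}
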